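\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\per}{\mathrm{per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\di}{div}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of homogenization for the $p$-Laplace equation\\ with a local defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the homogenization and corrector theorem of
Wolf~\cite{Wolf} for the $p$-Laplace equation, $p\ge2$, whose coefficient is
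periodic up to a local defect. The non-degeneracy of the periodic correctors,
which is assumed in~\cite{Wolf}, is not needed. The new ingredient is that
test functions are always dense in the energy space of the corrector problem.
The rest follows from monotonicity.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded open set, let $p\ge2$ and
$f\in L^{p'}(\Omega)$, and write $A(z):=|z|^{p-2}z$. We study the limit
$\eps\to0$ of the solution to
\begin{equation}\label{eq:pb}
-\di\big(a(\cdot/\eps)A(\nabla u_\eps)\big)=f\quad\text{in }\Omega,
\qquad u_\eps\in W^{1,p}_0(\Omega).
\end{equation}
The scalar coefficient is $a=a^\per+\wt a$, with a periodic background
$a^\per$ and a defect $\wt a\in L^{p'}(\R^d)$.

For $\wt a=0$, the limit was identified by Fusco and Moscariello~\cite{FM}, and
Dal Maso and Defranceschi~\cite{DD} proved that the periodic correctors give a
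strong approximation of $\nabla u_\eps$. For $p=2$, correctors adapted to a
defect are due to Blanc, Le Bris and Lions~\cite{BLL1,BLL2}. The case $p>2$
with a defect was treated by Wolf~\cite{Wolf}. Later, Braides, Dal Maso and
Le Bris~\cite{BDL} showed by $\Gamma$-convergence that much more general
perturbations leave the homogenized problem unchanged; their approach does not
come with a corrector result.

\medskip

The main result of~\cite{Wolf} (Theorem~2.7 there, see also its Section~2.5;
we use the numbering of the arXiv version) identifies the limit of
\eqref{eq:pb} and approximates $\nabla u_\eps$ strongly, using either the
periodic or the non-periodic correctors. The difficulty is that the
non-periodic corrector in the direction $\xi$ lives in a weighted space
$W_\xi$ on the whole of $\R^d$, and that the weight depends on $\xi$ and may
vanish. One needs some continuity in $\xi$, and \cite{Wolf} obtains it in two
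ways. The first assumes that the weight is bounded below. It linearizes the
equation, iterates the estimates of Avellaneda and Lin~\cite{AL2}, and applies
a four-point convexity inequality. The second assumes a weighted Poincar\'e
inequality and proceeds by concentration-compactness. Wolf notes
\cite[Remark~2.9]{Wolf} that, in the second argument, it would be enough to
know that $C_c^\infty(\R^d)$ is dense in $W_\xi$.

We observe that this density always holds, because the weight is periodic
(Lemma~\ref{lem:dense}). A function $v\in W_\xi$ is the weak limit of the
differences $v-v(\cdot+k)$, $k\in\Z^d$, $|k|\to\infty$. These differences
belong to $L^p(\R^d)$, and so they can be truncated to have a support of finite
measure, on which the weight is harmless. Comparing the corrector with a test
function then gives its continuity in $\xi$ in a few lines. A second comparison
gives the homogenized limit and the strong convergence together.

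The tools are classical. Differences of lattice translates are familiar from
Liouville theorems for periodic operators~\cite{AL1,MS}, although we do not
know an earlier statement of Lemma~\ref{lem:dense}. The space $W_\xi$, the
notion of corrector and the reduction in Lemma~\ref{lem:small} come
from~\cite{Wolf}. Section~\ref{sec:hom} is a version of the oscillating test
function method of Murat and Tartar~\cite{Murat,Tartar}, with piecewise constant
macroscopic gradients as in~\cite{DD}. No result of these papers is assumed.
Beyond standard facts on Sobolev spaces, we use only the Browder--Minty theorem
and the interior $C^{1,\alpha}$ estimate, the latter for the periodic cell
problem alone.

\medskip

Section~\ref{sec:results} contains the statements. The correctors are built in
Section~\ref{sec:exist}, their continuity is established in
Section~\ref{sec:cont}, and the homogenization theorem is proved in
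Section~\ref{sec:hom}. Two appendices supply the standard facts on the cell
problem and on the map $A$.

\section{Main results}\label{sec:results}

\subsection{Notations}

We set $Q:=(-\frac12,\frac12)^d$ and $p':=p/(p-1)$. Periodic means
$\Z^d$-periodic. The $L^q$ norm is written $\|\cdot\|_q$. It is taken over
$\R^d$, except in Section~\ref{sec:hom} where it is taken over $\Omega$.
Throughout the paper we assume the following.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item $a$ and $a^\per$ are measurable, with values in
$[\lambda^{-1},\lambda]$ for some $\lambda\ge1$.
\item $a^\per$ is periodic and Lipschitz continuous.
\item $\wt a=a-a^\per\in L^{p'}(\R^d)$.
\end{enumerate}
The positive constants $c,C$ depend only on $d,p,a,a^\per,\Omega,f$.

For $\Psi\in L^p(\Omega)^d$ and $\delta>0$, the step function $M_\delta\Psi$
equals the mean of $\Psi$ on each cube $\delta(k+Q)\subset\Omega$, $k\in\Z^d$,
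and vanishes elsewhere. By Jensen's inequality $M_\delta$ is a contraction of
$L^p(\Omega)^d$. By density of $C_c(\Omega)^d$, it follows that
$M_\delta\Psi\to\Psi$ in $L^p(\Omega)^d$ as $\delta\to0$.

\subsection{The periodic case}

For $\xi\in\R^d$, let $w_\xi^\per$ be the minimizer of
$\int_Qa^\per|\xi+\nabla w|^p$ among periodic $w\in W^{1,p}_{loc}(\R^d)$ with
zero mean. Define
\[
P_\xi:=\xi+\nabla w_\xi^\per,\qquad a^*(\xi):=\int_Qa^\per A(P_\xi).
\]
The Euler--Lagrange equation is $\di(a^\per A(P_\xi))=0$ in $\R^d$. The next
proposition is well known, and is proved in Appendix~\ref{app:per}.

\begin{proposition}\label{prop:per}
\begin{enumerate}[label=(\roman*)]
\item The field $P_\xi$ is continuous, $P_{t\xi}=tP_\xi$ for $t\in\R$, and
$|P_\xi|\le C|\xi|$.
\item The map $\xi\mapsto P_\xi$ is continuous from $\R^d$ to
$L^\infty(\R^d)^d$.
\item The map $a^*$ is continuous, $|a^*(\xi)|\le C|\xi|^{p-1}$, and
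$(a^*(\xi)-a^*(\eta))\cdot(\xi-\eta)\ge c|\xi-\eta|^p$.
\end{enumerate}
\end{proposition}

\subsection{The case of a defect}

We look for a solution $w_\xi=w_\xi^\per+\wt w_\xi$ of the corrector equation
\begin{equation}\label{eq:cor}
-\di\big(aA(\xi+\nabla w_\xi)\big)=0\quad\text{in }\R^d.
\end{equation}
Let $m_\xi:=|P_\xi|^{(p-2)/2}$, with $m_\xi=1$ if $p=2$, and
\[
W_\xi:=\big\{v\in W^{1,1}_{loc}(\R^d):\
\|v\|_{W_\xi}:=\|\nabla v\|_p+\|m_\xi\nabla v\|_2<\infty\big\}/\R .
\]
Since $L^p$ limits of gradients are gradients, the map
$v\mapsto(\nabla v,m_\xi\nabla v)$ identifies $W_\xi$ with a closed subspace of
$L^p\times L^2$. Thus $W_\xi$ is a separable reflexive Banach space, and weak
convergence in $W_\xi$ means weak convergence of both components. For
$v,\psi\in W_\xi$ we put
\begin{equation}\label{eq:T}
\langle T_\xi v,\psi\rangle:=\int_{\R^d}
\big[aA(P_\xi+\nabla v)-a^\per A(P_\xi)\big]\cdot\nabla\psi .
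\end{equation}
We check in Section~\ref{sec:exist} that $T_\xi$ maps $W_\xi$ to its dual
$W_\xi'$.

\begin{definition}\label{def:cor}
The function $w_\xi=w^\per_\xi+\wt w_\xi$ is a non-periodic corrector in the
direction $\xi$ if $\wt w_\xi\in W_\xi$ and $T_\xi\wt w_\xi=0$.
\end{definition}

The bracket in \eqref{eq:T} equals
$a[A(P_\xi+\nabla v)-A(P_\xi)]+\wt aA(P_\xi)$, so this is exactly
\cite[Definition~2.2]{Wolf}. It implies \eqref{eq:cor}, because
$a^\per A(P_\xi)$ is divergence free.

\begin{theorem}[Existence]\label{th:exist}
For each $\xi\in\R^d$ there is exactly one $\wt w_\xi\in W_\xi$ with
$T_\xi\wt w_\xi=0$. Moreover $\nabla\wt w_{t\xi}=t\nabla\wt w_\xi$ for
$t\in\R$, and
\begin{equation}\label{eq:bound}
\|\nabla\wt w_\xi\|_p^p+\|m_\xi\nabla\wt w_\xi\|_2^2\le C|\xi|^p .
\end{equation}
\end{theorem}

\begin{theorem}[Continuity]\label{th:cont}
The map $\xi\mapsto\nabla\wt w_\xi$ is continuous from $\R^d$ to $L^p(\R^d)^d$.
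\end{theorem}

We can now state the main theorem.

\begin{theorem}[Homogenization]\label{th:main}
Assume \textbf{(A1)}--\textbf{(A3)}, and let $u_\eps$ solve \eqref{eq:pb}. The
problem
\begin{equation}\label{eq:hom}
-\di a^*(\nabla u^*)=f\quad\text{in }\Omega,\qquad u^*\in W_0^{1,p}(\Omega),
\end{equation}
has a unique solution, and the following convergences hold as $\eps\to0$.
\begin{enumerate}[label=(\roman*)]
\item $u_\eps\to u^*$ weakly in $W^{1,p}(\Omega)$ and strongly in
$L^p(\Omega)$, and $a(\cdot/\eps)A(\nabla u_\eps)\wto a^*(\nabla u^*)$ weakly
in $L^{p'}(\Omega)^d$.
\item $\nabla u_\eps-\nabla u^*-\nabla w_{M_\eps\nabla u^*}(\cdot/\eps)\to0$
strongly in $L^p(\Omega)^d$.
\item $\nabla u_\eps-\nabla u^*-\nabla w^\per_{M_\eps\nabla u^*}(\cdot/\eps)\to0$
strongly in $L^p(\Omega)^d$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the statements}

Theorem~\ref{th:main} contains \cite[Theorem~2.7]{Wolf}. There, (ii) requires
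the assumption (A4) that $|P_\xi|\ge c|\xi|$, the coefficient $a$ is Lipschitz,
and $\Omega$ is smooth. In \cite[Theorem~2.8]{Wolf}, (A4) is replaced by a
weighted Poincar\'e inequality (A4)$'$, under which $\xi\mapsto\nabla w_\xi$ is
shown to be continuous in the uniformly local $L^p$ norm.
Theorem~\ref{th:cont} and Proposition~\ref{prop:per}~(ii) give this continuity
without either assumption.

We do not reprove the H\"older and $L^{p'}$ estimates on the correctors in
\cite[Theorems~2.4 and~2.5]{Wolf}. They are intermediate steps towards the
homogenization theorem in that paper, and our proof does not need them.

\section{Construction of the correctors: proof of Theorem~\ref{th:exist}}
\label{sec:exist}

We use the Browder--Minty theorem \cite[Chapter~2, Theorem~2.1]{Lions}: a
monotone continuous map $T$ from a separable reflexive Banach space to its dual
is onto if it is bounded on bounded sets and
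$\langle Tv,v\rangle/\|v\|\to\infty$ as $\|v\|\to\infty$.

For $v=0$, the bracket in \eqref{eq:T} is $\wt aA(P_\xi)$, whose $L^{p'}$ norm
is at most $C|\xi|^{p-1}$. Hence $T_\xi0\in W_\xi'$. For $v_1,v_2\in W_\xi$,
inequality \eqref{eq:lip} gives
\[
|A(P_\xi+\nabla v_1)-A(P_\xi+\nabla v_2)|
\le C\big(m_\xi^2+|\nabla v_1|^{p-2}+|\nabla v_2|^{p-2}\big)
|\nabla v_1-\nabla v_2| .
\]
Multiply by $|\nabla\psi|$ and integrate. Using the Cauchy--Schwarz inequality
for the first term, and H\"older's inequality with exponents $\frac p{p-2},p,p$
for the others, we see that $T_\xi:W_\xi\to W_\xi'$ is well defined and
Lipschitz on bounded sets. Inequality \eqref{eq:mono} gives
\begin{equation}\label{eq:Tmono}
\langle T_\xi v_1-T_\xi v_2,v_1-v_2\rangle\ge c\|\nabla v_1-\nabla v_2\|_p^p .
\end{equation}
Since $|P_\xi+\nabla v|+|P_\xi|\ge\max(|\nabla v|,|P_\xi|)$, it also gives
\begin{equation}\label{eq:coer}
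\langle T_\xi v,v\rangle\ge c\big(\|\nabla v\|_p^p+\|m_\xi\nabla v\|_2^2\big)
-C|\xi|^{p-1}\|\nabla v\|_p .
\end{equation}
Therefore $T_\xi$ has a zero $\wt w_\xi$. It is unique by \eqref{eq:Tmono}, and
it satisfies \eqref{eq:bound} by \eqref{eq:coer} and Young's inequality. In
particular $\nabla\wt w_0=0$. For $t\ne0$ we have $W_{t\xi}=W_\xi$ and
$T_{t\xi}(tv)=|t|^{p-2}t\,T_\xi v$, so homogeneity follows from uniqueness.
\qed

\section{Continuity of the correctors: proof of Theorem~\ref{th:cont}}
\label{sec:cont}

\subsection{A density lemma}

\begin{lemma}\label{lem:dense}
For every $\xi\in\R^d$, the space $C_c^\infty(\R^d)$ is dense in $W_\xi$.
\end{lemma}

\begin{proof}
Let $H$ be the closure of $C_c^\infty(\R^d)$ in $W_\xi$. Since $m_\xi$ is
bounded, cut-off and mollification show that $H$ contains
$W^{1,p}(\R^d)\cap W^{1,2}(\R^d)$.

Suppose that $v\in W_\xi$ belongs to $L^p(\R^d)$. For $s>0$, the function
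$v_s:=\operatorname{sgn}(v)(|v|-s)_+$ is in $W^{1,p}(\R^d)$, and
$\nabla v_s=1_{\{|v|>s\}}\nabla v$. Both $v_s$ and $\nabla v_s$ vanish outside
$\{|v|>s\}$, which has finite measure. As $p\ge2$, we get
$v_s\in W^{1,2}(\R^d)$, and so $v_s\in H$. Now $\nabla v=0$ a.e.\ on $\{v=0\}$,
so $v_s\to v$ in $W_\xi$ as $s\to0$ by dominated convergence. Thus $v\in H$.

Let finally $v\in W_\xi$ be arbitrary, and let $k\in\Z^d$. By periodicity,
$m_\xi\nabla v(\cdot+k)=(m_\xi\nabla v)(\cdot+k)$, so $v(\cdot+k)\in W_\xi$.
Moreover $\|v-v(\cdot+k)\|_p\le|k|\,\|\nabla v\|_p<\infty$. By the previous
paragraph, $v-v(\cdot+k)\in H$. The translates of a fixed function of
$L^q(\R^d)$, $1<q<\infty$, tend weakly to $0$ as $|k|\to\infty$. Applying this
to $\nabla v$ and to $m_\xi\nabla v$, we find that $v-v(\cdot+k)\wto v$ in
$W_\xi$. The closed subspace $H$ is weakly closed, so $v\in H$.
\end{proof}

\begin{remark}
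By Lemma~\ref{lem:dense}, if $v\in W_\xi$ and $w_\xi^\per+v$ solves
\eqref{eq:cor} in the sense of distributions, then $T_\xi v=0$ and
$v=\wt w_\xi$. This settles a point left open after
\cite[Definition~2.2]{Wolf}.
\end{remark}

\subsection{Proof of Theorem~\ref{th:cont}}

Let $\xi_n\to\xi$ and $v_n:=\wt w_{\xi_n}$. It is enough to show that
$\nabla v_n\to\nabla\wt w_\xi$ in $L^p$ along a subsequence. By
\eqref{eq:bound} we may assume that $\nabla v_n\wto\nabla v$ in $L^p$ for some
$v$. Since $m_{\xi_n}\to m_\xi$ uniformly, the sequence $m_{\xi_n}\nabla v_n$
converges weakly in $L^p$ to $m_\xi\nabla v$. It is bounded in $L^2$, so
$v\in W_\xi$.

Fix $\varphi\in C_c^\infty(\R^d)$, which belongs to all the spaces $W_{\xi_n}$.
From \eqref{eq:Tmono} and $T_{\xi_n}v_n=0$ we get
\[
c\|\nabla\varphi-\nabla v_n\|_p^p\le\int_{\R^d}
\big[aA(P_{\xi_n}+\nabla\varphi)-a^\per A(P_{\xi_n})\big]
\cdot(\nabla\varphi-\nabla v_n).
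\]
Recall that $P_{\xi_n}\to P_\xi$ uniformly. The bracket therefore converges
uniformly on the support of $\varphi$. Elsewhere it equals $\wt aA(P_{\xi_n})$,
which converges in $L^{p'}$ by \textbf{(A3)}. So the bracket converges strongly
in $L^{p'}(\R^d)$, and the right-hand side tends to
$\langle T_\xi\varphi,\varphi-v\rangle$. Hence
\[
\limsup_{n\to\infty}\|\nabla v_n-\nabla\wt w_\xi\|_p
\le\|\nabla\varphi-\nabla\wt w_\xi\|_p
+C\,\|T_\xi\varphi\|_{W_\xi'}^{1/p}\,\|\varphi-v\|_{W_\xi}^{1/p}.
\]
By Lemma~\ref{lem:dense} we may let $\varphi\to\wt w_\xi$ in $W_\xi$. Then
$T_\xi\varphi\to T_\xi\wt w_\xi=0$ in $W'_\xi$, and the right-hand side tends
to $0$. \qed

\section{Homogenization: proof of Theorem~\ref{th:main}}\label{sec:hom}

\subsection{Two lemmas}

The first lemma shows that statements (ii) and (iii) are equivalent. It plays
the role of \cite[Lemma~6.1]{Wolf}.

\begin{lemma}\label{lem:small}
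For every $\Psi\in L^p(\Omega)^d$, we have
$\|\nabla\wt w_{M_\eps\Psi}(\cdot/\eps)\|_p\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
For $k\in\Z^d$, let $\rho(k):=\sup_{|\xi|=1}\int_{k+Q}|\nabla\wt w_\xi|^p$. By
Theorem~\ref{th:cont}, the set $\{\nabla\wt w_\xi:|\xi|=1\}$ is compact in
$L^p(\R^d)^d$. Hence $\rho$ is bounded, and $\rho(k)\to0$ as $|k|\to\infty$.
If $\xi_k$ is the mean of $\Psi$ on a cube $\eps(k+Q)\subset\Omega$, then
homogeneity and Jensen's inequality give
\[
\int_{\eps(k+Q)}|\nabla\wt w_{\xi_k}(x/\eps)|^p\,dx
\le\rho(k)\,\eps^d|\xi_k|^p\le\rho(k)\int_{\eps(k+Q)}|\Psi|^p .
\]
Summing over these cubes, we obtain
$\|\nabla\wt w_{M_\eps\Psi}(\cdot/\eps)\|_p^p
\le\int_\Omega\rho([x/\eps])|\Psi(x)|^p\,dx$,
where $[y]$ is a point of $\Z^d$ nearest to $y$. This integral tends to $0$ by
dominated convergence.
\end{proof}

The second lemma is the elementary case of the div-curl lemma.

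\begin{lemma}\label{lem:divcurl}
Let $K$ be an open cube, $z_\eps\wto z$ in $W^{1,p}(K)$ and $g_\eps\wto g$ in
$L^{p'}(K)^d$. Assume that $-\di g_\eps=h\in L^{p'}(K)$ does not depend on
$\eps$, and that $g_\eps\cdot\nabla z_\eps$ is bounded in $L^{p'}(K)$. Then
$\int_Kg_\eps\cdot\nabla z_\eps\to\int_Kg\cdot\nabla z$.
\end{lemma}

\begin{proof}
For $\chi\in C_c^\infty(K)$, Rellich's theorem gives
\[
\int_K\chi\,g_\eps\cdot\nabla z_\eps
=\int_Kz_\eps(h\chi-g_\eps\cdot\nabla\chi)
\longrightarrow\int_Kz(h\chi-g\cdot\nabla\chi)=\int_K\chi\,g\cdot\nabla z .
\]
The bounded sequence $g_\eps\cdot\nabla z_\eps$ thus converges weakly in
$L^{p'}(K)$ to $g\cdot\nabla z$. Test it against $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

For $\Phi\in L^p(\Omega)^d$, set $Z_\eps\Phi(x):=P_{\Phi(x)}(x/\eps)$. By
Proposition~\ref{prop:per}, this field is measurable and
$|Z_\eps\Phi|\le C|\Phi|$. If $\Phi_n\to\Phi$ in $L^p$, the same proposition and
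Vitali's convergence theorem give
\begin{equation}\label{eq:equi}
\sup_{\eps>0}\|Z_\eps\Phi_n-Z_\eps\Phi\|_p^p
\le\int_\Omega\|P_{\Phi_n(x)}-P_{\Phi(x)}\|_{L^\infty(\R^d)}^p\,dx
\longrightarrow0 .
\end{equation}

Let $\sigma_\eps:=a(\cdot/\eps)A(\nabla u_\eps)$. Testing \eqref{eq:pb} with
$u_\eps$ bounds $u_\eps$ in $W_0^{1,p}(\Omega)$, hence $\sigma_\eps$ in
$L^{p'}$. From any sequence $\eps\to0$ we extract a subsequence along which
$u_\eps\wto u$ in $W_0^{1,p}(\Omega)$ and $\sigma_\eps\wto\sigma$ in $L^{p'}$.
All limits in $\eps$ are taken along it. Then $u_\eps\to u$ in $L^p$,
$-\di\sigma=f$, and
\begin{equation}\label{eq:energy}
\int_\Omega\sigma_\eps\cdot\nabla u_\eps=\int_\Omega fu_\eps
\longrightarrow\int_\Omega fu=\int_\Omega\sigma\cdot\nabla u .
\end{equation}

\medskip\noindent\underline{Step 1: comparison with a step function.}
Fix $\delta>0$ and put
\[
\Phi_\delta:=M_\delta\nabla u,\qquad
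\tau_\eps:=a(\cdot/\eps)A(Z_\eps\Phi_\delta),\qquad
\tau^\per_\eps:=a^\per(\cdot/\eps)A(Z_\eps\Phi_\delta).
\]
These fields and $Z_\eps\Phi_\delta$ are bounded in $L^\infty$ uniformly in
$\eps$, and they vanish outside finitely many cubes. The defect is negligible,
because
\begin{equation}\label{eq:defect}
\|\tau_\eps-\tau_\eps^\per\|_{p'}
\le C\|\Phi_\delta\|_\infty^{p-1}\,\eps^{d/p'}\|\wt a\|_{L^{p'}(\R^d)}
\longrightarrow0 .
\end{equation}
Let $K$ be one of the cubes and $\xi$ the value of $\Phi_\delta$ on it. In $K$,
the field $Z_\eps\Phi_\delta$ is the gradient of
$\xi\cdot x+\eps w_\xi^\per(x/\eps)$, which converges weakly to $\xi\cdot x$ in
$W^{1,p}(K)$. Also, $\tau_\eps^\per$ is divergence free in $K$ and converges
weakly to its mean value $a^*(\xi)$. Lemma~\ref{lem:divcurl} applies in $K$ to
the two products $\sigma_\eps\cdot Z_\eps\Phi_\delta$ and
$\tau_\eps^\per\cdot(\nabla u_\eps-Z_\eps\Phi_\delta)$, since each has one factor
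bounded in $L^\infty$ and the other in $L^{p'}$. Summing over the cubes, and
using \eqref{eq:mono}, \eqref{eq:energy} and \eqref{eq:defect}, we find
\[
c\|\nabla u_\eps-Z_\eps\Phi_\delta\|_p^p
\le\int_\Omega(\sigma_\eps-\tau_\eps)\cdot(\nabla u_\eps-Z_\eps\Phi_\delta)
\longrightarrow
\int_\Omega\big(\sigma-a^*(\Phi_\delta)\big)\cdot(\nabla u-\Phi_\delta).
\]
As $\delta\to0$, we have $\Phi_\delta\to\nabla u$ in $L^p$, while
$a^*(\Phi_\delta)$ stays bounded in $L^{p'}$. Therefore
\begin{equation}\label{eq:key}
e(\delta):=\limsup_{\eps\to0}\|\nabla u_\eps-Z_\eps\Phi_\delta\|_p
\longrightarrow0\qquad\text{as }\delta\to0 .
\end{equation}

\medskip\noindent\underline{Step 2: proof of (i).}
We saw that $\tau_\eps\wto a^*(\Phi_\delta)$ in $L^{p'}$. Since
$\|\nabla u_\eps\|_p+\|Z_\eps\Phi_\delta\|_p\le C$ uniformly in $\eps$ and
$\delta$, inequality \eqref{eq:lip} and H\"older's inequality yield
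\[
\|\sigma-a^*(\Phi_\delta)\|_{p'}
\le\liminf_{\eps\to0}\|\sigma_\eps-\tau_\eps\|_{p'}\le Ce(\delta).
\]
Letting $\delta\to0$ along a sequence for which $\Phi_\delta\to\nabla u$ a.e.,
we get $\sigma=a^*(\nabla u)$. So $u$ solves \eqref{eq:hom}. This problem has at
most one solution by Proposition~\ref{prop:per}~(iii). Thus $u=u^*$ does not
depend on the subsequence, and (i) follows.

\medskip\noindent\underline{Step 3: proof of (iii) and (ii).}
For every $\delta>0$,
\[
\|\nabla u_\eps-Z_\eps M_\eps\nabla u\|_p
\le\|\nabla u_\eps-Z_\eps\Phi_\delta\|_p
+\|Z_\eps\Phi_\delta-Z_\eps\nabla u\|_p
+\|Z_\eps\nabla u-Z_\eps M_\eps\nabla u\|_p .
\]
Let $\eps\to0$ and then $\delta\to0$. By \eqref{eq:key} and \eqref{eq:equi}, the
left-hand side tends to $0$. The initial sequence was arbitrary and $u=u^*$, so
this holds for the whole family. Since
\[
Z_\eps M_\eps\nabla u^*
=M_\eps\nabla u^*+\nabla w^\per_{M_\eps\nabla u^*}(\cdot/\eps)
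\qquad\text{and}\qquad M_\eps\nabla u^*\to\nabla u^*\ \text{in }L^p,
\]
we have proved (iii). Statement (ii) follows from (iii) and
Lemma~\ref{lem:small} with $\Psi=\nabla u^*$. \qed

\appendix

\section{Proof of Proposition~\ref{prop:per}}\label{app:per}

We use the classical interior estimate of DiBenedetto~\cite{DiB} and
Tolksdorf~\cite{Tol}, with the local bound of Serrin~\cite{Serrin}, in the
following form. \emph{Let $b$ be Lipschitz on the ball $B_{2R}$ with
$\lambda^{-1}\le b\le\lambda$. Let $U\in W^{1,p}(B_{2R})$ be a weak solution of
$\di(bA(\nabla U))=0$ with $\|\nabla U\|_{L^p(B_{2R})}\le L$. Then
$\|\nabla U\|_{C^{0,\alpha}(B_R)}\le L'$, where $\alpha>0$ and $L'$ depend only
on $d,p,\lambda,R,L$ and the Lipschitz constant of $b$.} For $d=1$ this is
immediate, since $bA(U')$ is constant.

\paragraph{Proof of (i).}
Homogeneity follows from the uniqueness of the minimizer. Comparison with $w=0$
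gives $\|P_\xi\|_{L^p(Q)}\le C|\xi|$. Apply the above estimate to
$U=\xi\cdot y+w_\xi^\per(y)$ with $|\xi|=1$ and $R=2\sqrt d$. By periodicity and
homogeneity, $\|P_\xi\|_{C^{0,\alpha}(\R^d)}\le C|\xi|$ for all $\xi$.

\paragraph{Proof of (ii) and (iii).}
The bound on $a^*$ follows from (i). Testing the cell equations for $\xi$ and
$\eta$ with $w_\xi^\per-w_\eta^\per$, and using \eqref{eq:mono}, we get
\[
(a^*(\xi)-a^*(\eta))\cdot(\xi-\eta)
=\int_Qa^\per\big(A(P_\xi)-A(P_\eta)\big)\cdot(P_\xi-P_\eta)
\ge c\int_Q|P_\xi-P_\eta|^p .
\]
By Jensen's inequality, the last integral is at least $|\xi-\eta|^p$. As $a^*$
is locally bounded, the display also shows that $\xi\mapsto P_\xi$ is continuous
in $L^p(Q)$. The H\"older bound and the Arzel\`a--Ascoli theorem turn this into
continuity in $L^\infty$, which in turn gives the continuity of $a^*$. \qed

\section{Two elementary inequalities}

For $p\ge2$ and $x,y\in\R^d$, with constants depending only on $p$,
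\begin{align}
(A(x)-A(y))\cdot(x-y)&\ge c\,(|x|+|y|)^{p-2}|x-y|^2\ge c\,|x-y|^p,
\label{eq:mono}\\
|A(x)-A(y)|&\le C\,(|x|+|y|)^{p-2}|x-y| .\label{eq:lip}
\end{align}
Indeed, the left-hand side of \eqref{eq:mono} equals
\[
\tfrac12\big(|x|^{p-2}+|y|^{p-2}\big)|x-y|^2
+\tfrac12\big(|x|^{p-2}-|y|^{p-2}\big)\big(|x|^2-|y|^2\big),
\]
where the second term is non-negative. Inequality \eqref{eq:lip} follows from
$|DA(z)|\le(p-1)|z|^{p-2}$.

\end{document}
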